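\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Askey-Wilson algebras and ideals of the $q$-Onsager algebra]{FRT presentation of generalized Askey-Wilson algebras and the ideals of the $q$-Onsager algebra}
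\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Askey-Wilson algebras $AW_N$ are defined by imposing two Davies relations, with central coefficients, on the $q$-Onsager algebra. For $q$ not a root of unity, an FRT presentation and a PBW basis of $AW_N$ are obtained. They quantize the FRT presentation of the classical Askey-Wilson algebras due to Baseilhac and Cramp\'e. It is then proved that this family controls all quotients: if $q=1$ or $q$ is not a root of unity, every non-zero two-sided ideal of the $q$-Onsager algebra contains the kernel of the map to some $AW_N$. Hence every proper quotient has finite Gelfand-Kirillov dimension, and every non-faithful irreducible representation, of any dimension, satisfies Davies relations with scalar coefficients. The first consequence fails at every root of unity with $q^4\neq1$.
\end{abstract}

\maketitle

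{\small MSC: 81R50; 81R10; 17B37; 16D25; 16P90.}

{\small {\bf Keywords}: $q$-Onsager algebra; Reflection equation; Askey-Wilson algebras; Two-sided ideals.}

\section{Introduction}

The $q$-Onsager algebra \cite{T0,Ba} is a deformation of the enveloping algebra of the Onsager Lie algebra. It has two generators, subject to the $q$-Dolan-Grady relations \eqref{eq:DG}, and two larger generating sets are in use. One consists of the root vectors of Baseilhac and Kolb \cite{BK}, which satisfy relations of Drinfeld type \cite{LW} and give a PBW basis \cite{BK,Zhu}. The other consists of the alternating generators, which come from the reflection algebra $\cA_q$ \cite{BKz,BS,T1}. Terwilliger related the two sets \cite{T2}, and a Faddeev-Reshetikhin-Takhtajan (FRT) presentation in terms of root vectors was recently given in \cite{BG}.

At $q=1$, the basic quotients are defined by the linear relations of Davies \cite{Da}. Baseilhac and Cramp\'e \cite{BC} found an FRT presentation of these Lie algebras and interpreted them as generalized classical Askey-Wilson algebras $aw(3N)$; see \cite{BCP} for higher rank. Deformed Davies relations were found in tensor product representations by Baseilhac and Koizumi \cite{BKz}. Quotients of $\cA_q$ that carry truncated K-operators are used by Baseilhac, Gainutdinov and Lemarthe \cite{BGL} to study open spin chains. It is natural to ask how far quotients of this kind are from being the only ones. The \emph{Lie} ideals of the Onsager algebra are known \cite{DR,El}, but an enveloping algebra has many more two-sided ideals, and for $q\neq1$ no Lie algebra is available. The closest results concern enveloping algebras of loop algebras. Biswal and Sierra \cite{BiS} proved that their proper quotients have polynomial growth, and Petukhov and Sierra \cite{PS} compare their ideals with a distinguished sequence of kernels, using discriminants.

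The present paper answers the question, for the Onsager algebra and for its $q$-deformation. First, the FRT presentation of \cite{BC} is quantized (Theorem \ref{thm:FRT}): two Davies relations are enough to truncate the whole K-operator, and the resulting algebra $AW_N$ is flat over its parameters. This part is a short deduction from \cite{T1,T2}. The main result is Theorem \ref{thm:main}: \emph{every} non-zero two-sided ideal contains the kernel $I_N$ of the map to $AW_N$, for some $N$. In other words, any single additional relation between the two generators implies all the relations that they satisfy in one of the algebras $AW_N$. In Section \ref{sec:power} it is shown that a non-zero ideal contains a power of some $I_N$, and in Section \ref{sec:det} that such a power contains another $I_{N'}$. Consequences for growth and for irreducible representations are given in Section \ref{sec:cons}.

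\section{The $q$-Onsager algebra, Davies relations and FRT presentation}

This section collects the known results that are needed on root vectors and alternating generators. The algebras $AW_N$ are then defined, their FRT presentation is proved, and the main theorem is stated. Algebras are defined over $\CC$, and $[a,b]_q=qab-q^{-1}ba$. Except in Subsection \ref{sub:roots}, \emph{either $q=1$ or $q$ is not a root of unity}.

\subsection{Root vectors}
Put $\rho=-(q^2-q^{-2})^2$ if $q\neq1$, and $\rho=16$ if $q=1$.

\begin{defn}
The $q$-Onsager algebra $O$ is the associative algebra with generators $A_0,A_1$ and relations
\begin{equation}\label{eq:DG}
[A_i,[A_i,[A_i,A_j]_q]_{q^{-1}}]=\rho\,[A_i,A_j]\ ,\qquad \{i,j\}=\{0,1\}\ .
\end{equation}
\end{defn}

For $q=1$, this is the enveloping algebra of the Onsager Lie algebra. It is convenient to index products of root vectors by polynomials. Let $T_n=\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $\Lambda_n\subset T_n$ be the subring of symmetric elements, and let $s_i$ exchange $x_i$ and $x_{i+1}$. For a commutative algebra $C$, put $T_n(C)=T_n\otimes C$. The variable of $T_1$ is written $x$, and
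\[
X=x+x^{-1}\ ,\qquad X_i=x_i+x_i^{-1}\ ,\qquad Z=z+z^{-1}\ .
\]
Given elements $A_r$ ($r\in\ZZ$) and $\Theta_n$ ($n\geq1$) of $O$, define linear maps $A[\cdot]$ on $T_n$ and $\Theta[\cdot]$ on $\CC[Z]$ by
\[
A[x_1^{r_1}\cdots x_n^{r_n}]=A_{r_1}\cdots A_{r_n}\ ,\qquad \Theta\Big[\frac{z^n-z^{-n}}{z-z^{-1}}\Big]=\Theta_n\ .
\]

\begin{prop}[\cite{BK,LW,Zhu}]\label{prop:root}
The generators $A_0,A_1$ extend to a family $\{A_r,\Theta_n\}$ with the following properties.
\begin{itemize}
\item[(a)] For all $f\in\Lambda_2$,
\begin{equation}\label{eq:AA}
A[(x_1-q^2x_2)f]=\Theta[f(z,z^{-1})]\ .
\end{equation}
\item[(b)] The $\Theta_n$ freely generate a commutative subalgebra $\cH$. It is also freely generated by elements $H_m$ $(m\geq1)$ such that $[H_m,A_r]=A_{r+m}-A_{r-m}$.
\item[(c)] The products $A_{r_1}\cdots A_{r_n}$ with $r_1\leq\dots\leq r_n$ form a basis of $O$ as a right $\cH$-module.
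\end{itemize}
\end{prop}

\begin{proof}
For $q=1$, take Onsager's generators $A_r$, with $\Theta_n=[A_n,A_0]$ and $H_n=\Theta_n/8$. For $q\neq1$, put $A_{-n}=B_{n\delta+\alpha_0}$, $A_{n+1}=B_{n\delta+\alpha_1}$ and $\Theta_n=q^2B_{n\delta}$, in the notation of \cite[Section 4]{T2}. The $\Theta_n$ commute \cite{BK}, and the PBW property is \cite[Theorem 1.1]{Zhu}. The two relations of \cite{LW} recalled in \cite[Section 5]{T2} are \eqref{eq:AA} and
\[
\Theta(t)A[f]=A\Big[\frac{(1-q^{-2}tx)(1-q^2t/x)}{(1-q^2tx)(1-q^{-2}t/x)}\,f\Big]\Theta(t)\ ,\qquad f\in T_1\ ,
\]
where $\Theta(t)=1-q^2+\sum_{n\geq1}\Theta_nt^n$. Define the $H_m$ by writing $\Theta(t)/(1-q^2)$ as $\exp\sum_m(q^{2m}-q^{-2m})H_mt^m/m$. Taking logarithms gives (b).
\end{proof}

We extend $A[\cdot]$ to $T_n(\cH)$ by $A[f\otimes h]=A[f]h$. An element $h\in\cH$ is viewed as a polynomial function of $\lambda=(H_1,H_2,\dots)$. With $c(x)=(x^m-x^{-m})_{m\geq1}$, property (b) gives
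\begin{equation}\label{eq:shift}
h\,A[f]=A\big[h(\lambda+c(x_1)+\dots+c(x_n))\,f\big]\ ,\qquad f\in T_n(\cH)\ .
\end{equation}

\subsection{Alternating generators}
Let $q\neq1$. The algebra $\cA_q$ has four generators $\cW_{-k},\cW_{k+1},\cG_{k+1},\tG_{k+1}$ of each \emph{level} $k\geq0$. Put $\cG_0=\tG_0=\gamma=\rho/(q-q^{-1})$ and
\[
\cW^-(t)=\sum_{k\geq0}\cW_{-k}t^k,\quad \cW^+(t)=\sum_{k\geq0}\cW_{k+1}t^k,\quad \cG(t)=\sum_{k\geq0}\cG_kt^k,\quad \tG(t)=\sum_{k\geq0}\tG_kt^k .
\]
With $t^{-1}=U=(qu^2+q^{-1}u^{-2})/(q+q^{-1})$, let
\begin{equation}\label{eq:K}
K(u)=\begin{pmatrix} t\big(uq\,\cW^-(t)-(uq)^{-1}\cW^+(t)\big)&\cG(t)\\ \rho^{-1}\tG(t)& t\big(uq\,\cW^+(t)-(uq)^{-1}\cW^-(t)\big)\end{pmatrix}.
\end{equation}
By \cite{BS}, the defining relations of $\cA_q$ are equivalent to the reflection equation
\begin{equation}\label{eq:RE}
R(u/v)K_1(u)R(uv)K_2(v)=K_2(v)R(uv)K_1(u)R(u/v)\ ,
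\end{equation}
where
\[
R(u)=\begin{pmatrix}uq-(uq)^{-1}&0&0&0\\0&u-u^{-1}&q-q^{-1}&0\\0&q-q^{-1}&u-u^{-1}&0\\0&0&0&uq-(uq)^{-1}\end{pmatrix}.
\]
The following relations of $\cA_q$ will be used \cite[Sections 2 and 5]{T1}:
\begin{align}
&[\cW_0,\cW_{-k}]=[\cW_1,\cW_{k+1}]=0\ ,\label{eq:r0}\\
&[\cW_0,\cW_{k+1}]=[\cW_{-k},\cW_1]=(\tG_{k+1}-\cG_{k+1})/(q+q^{-1})\ ,\label{eq:r1}\\
&[\cW_0,\cG_{k+1}]_q=[\tG_{k+1},\cW_0]_q=\rho(\cW_{-k-1}-\cW_{k+1})\ ,\label{eq:r2}\\
&[\cG_{k+1},\cW_1]_q=[\cW_1,\tG_{k+1}]_q=\rho(\cW_{k+2}-\cW_{-k})\ ,\label{eq:r3}\\
&[\cW_0,\cG_{k+1}]=[\cW_{-k},\cG_1]\ ,\qquad[\cW_1,\cG_{k+1}]=[\cW_{k+1},\cG_1]\ ,\label{eq:r4}\\
&[\cW_{i+1},\cW_{-j}]=\sum_{\ell=0}^{\min(i,j)}\frac{\cG_\ell\,\tG_{i+j+1-\ell}-\cG_{i+j+1-\ell}\,\tG_\ell}{(q^2-q^{-2})(q+q^{-1})^2}\ .\label{eq:r5}
\end{align}
Give $\cW_{-k},\cW_{k+1}$ the degree $2k+1$ and $\cG_k,\tG_k$ the degree $2k$, so that there are two generators of each positive degree. The \emph{weight} of a word whose letters have degrees $e_1,e_2,\dots$ is the pair $(\sum e_i,-\sum e_i^2)$. Weights are compared lexicographically. We need three results of Terwilliger.

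\begin{itemize}
\item[(T1)] The monomials ordered by $\cG_{i+1}<\cW_{-j}<\cW_{k+1}<\tG_{\ell+1}$ form a basis of $\cA_q$, and generators of the same family commute \cite[Theorem 6.1]{T1}. A product of two generators in the wrong order equals a non-zero multiple of the reversed product, plus ordered monomials of smaller weight. Each of these contains a generator whose level is at least the larger of the two original levels. Both properties are read off from the reduction rules \cite[Proposition 5.1]{T1}.

\item[(T2)] One has $\cA_q=O[b_1,b_2,\dots]$, where the $b_n$ are central indeterminates and $\cW_0=A_0$, $\cW_1=A_1$. With $b_0=1$ and $b(t)=\sum_n b_nt^n$, the four currents are $b(t)$ times series $W^\mp(t),G(t),\tilde G(t)$, whose coefficients $W_{-k},W_{k+1},G_k,\tilde G_k$ lie in $O$ \cite[Section 13]{T2}. Moreover $\tilde G_k\in\cH$ and
\begin{equation}\label{eq:dict}
\gamma\,\cW^-(t)=A\Big[\frac1{1-tY}\Big]\tG(t)\ ,\quad \gamma\,\cW^+(t)=A\Big[\frac x{1-tY}\Big]\tG(t)\ ,
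\end{equation}
where $Y=Y(x)=(q^{-1}x+qx^{-1})/(q+q^{-1})$. Here \eqref{eq:dict} is the first main result of \cite{T2}, after summing two geometric series. The inclusion $\tilde G_k\in\cH$ follows by induction from the factorization in \cite[Section 10]{T2}.

\item[(T3)] The coefficients $\Gamma_n$ of the quantum determinant, denoted $\cZ_n^\vee$ in \cite[Section 1]{T2}, satisfy $\CC[\Gamma_1,\dots,\Gamma_n]=\CC[b_1,\dots,b_n]$. Up to words of degree less than $2n$, $\Gamma_n$ is a combination of the $\cG_i\tG_{n-i}$ $(0\leq i\leq n)$ and the $\cW_{-i}\cW_{n-i}$ $(0\leq i<n)$ with non-zero coefficients.
\end{itemize}

For $q=1$ one has $Y=X/2$, and we put $W_{-k}=A[Y^k]$ and $W_{k+1}=A[xY^k]$, as in \cite[Section 4]{BC}.

\subsection{The algebras $AW_N$ and their FRT presentation}

\begin{defn}
Let $N\geq1$. The generalized Askey-Wilson algebra $AW_N$ is the quotient of $O[b_1,\dots,b_N]$ by the two Davies relations
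\begin{equation}\label{eq:Dav}
\sum_{k=0}^Nb_{N-k}W_{-k}=0\ ,\qquad\sum_{k=0}^Nb_{N-k}W_{k+1}=0\ .
\end{equation}
The kernel of the natural map $O\to AW_N$ is denoted $I_N$.
\end{defn}

\begin{rem}
For $q=1$ and scalar $b_k$, one recovers the enveloping algebra of $aw(3N)$, with $\beta_k=b_{N-k}$ in the notation of \cite{BC}. For $N=1$, the relations \eqref{eq:Dav} are Askey-Wilson relations \cite{Zh}:
\[
[[A_0,A_1]_q,A_0]_q=-\rho(b_1A_0+A_1)\ ,\qquad [A_1,[A_0,A_1]_q]_q=-\rho(b_1A_1+A_0)\ .
\]
\end{rem}

For $q\neq1$, let $L_N\subset\cA_q$ be the span of the generators of level at least $N$. By \eqref{eq:r0}--\eqref{eq:r3}, one has $L_NA_i\subset A_iL_N+L_N$ for $i=0,1$. By (T2), the left ideal $\cA_qL_N$ is therefore two-sided.

\begin{thm}\label{thm:FRT}
Suppose that $q$ is not a root of unity.
\begin{itemize}
\item[(i)] $AW_N\cong\cA_q/\cA_qL_N$. That is, the reflection equation \eqref{eq:RE}, for the K-operator \eqref{eq:K} in which only the $4N$ generators of level less than $N$ are kept, is an FRT presentation of $AW_N$.
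\item[(ii)] The ordered monomials in these $4N$ generators form a basis of $AW_N$.
\item[(iii)] $AW_N$ is free over $\CC[b_1,\dots,b_N]$. A basis consists of the ordered monomials which, for each $n\leq N$, omit at least one of the two generators of degree $n$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The left-hand sides of \eqref{eq:Dav} are $\cW_{-N}$ and $\cW_{N+1}$, so there is a natural map $AW_N\to\cA_q/\cA_qL_N$. It is onto, because for $n>N$ the relation $\tG_n=0$ expresses $b_n$ in terms of $O$ and $b_1,\dots,b_{n-1}$. To obtain a left inverse, it suffices to find central values in $AW_N$ of $b_{N+1},b_{N+2},\dots$ for which $L_N$ vanishes.

Suppose that $b_1,\dots,b_n$ are chosen, with $n\geq N$, and that $\cW_{-n}=\cW_{n+1}=0$. Provisionally put $b_j=0$ for $j>n$. By \eqref{eq:r1}, $\cG_{n+1}$ and $\tG_{n+1}$ have the same value $g\in AW_N$. By \eqref{eq:r4}, $g$ commutes with $A_0$ and $A_1$, so it is central. Now put $b_{n+1}=-g/\gamma$. This does not change the generators of degree at most $2n+1$, and it gives $\cG_{n+1}=\tG_{n+1}=0$. Then \eqref{eq:r2} and \eqref{eq:r3} give $\cW_{-n-1}=\cW_{n+2}=0$, and the construction continues.

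(ii) By (T1), $\cA_qL_N$ is spanned by the ordered monomials that contain a generator of level at least $N$.

(iii) By (T3), $\Gamma_n$ is a non-zero multiple of the product of the two generators of degree $n$, plus terms of smaller weight. Multiply a monomial in $\Gamma_1,\dots,\Gamma_N$ by one of the monomials in (iii). By (T1), the result is a non-zero multiple of an ordered monomial, plus terms of smaller weight. Each monomial of (ii) arises exactly once in this way, so these products form a basis.
\end{proof}

\begin{rem}
Counted by degree, the basis in (iii) has the generating function $\prod_{k=1}^N(1-s^{2k-1})^{-2}(1-s^{2k})^{-1}$, the same as a PBW basis of the enveloping algebra of $aw(3N)$. Also, in $AW_N$ one has
\[
t\,\cW^-(t)=U^{-N}\sum_{k=0}^{N-1}\Big(\sum_{p=k+1}^N\beta_pU^{p-k-1}\Big)W_{-k}\ .
\]
Up to normalization, this is the truncated current of \cite[Section 4.3]{BC}.
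\end{rem}

We can now state the main result.

\begin{thm}\label{thm:main}
Suppose that $q=1$ or that $q$ is not a root of unity. Every non-zero two-sided ideal of $O$ contains $I_N$ for some $N$. Equivalently, every proper quotient of $O$ is a quotient of the subalgebra of some $AW_N$ generated by $A_0,A_1$.
\end{thm}

\section{Non-zero ideals and powers of $I_N$}\label{sec:power}

The ideals $I_N$ are first described in terms of root vectors. Next, a power of a $q$-deformed discriminant is found in each non-zero ideal. The two results together show that some $I_N$ is nilpotent modulo that ideal.

\subsection{Davies vectors}
Let $C$ be a commutative algebra. Denote by $A_C[\cdot]$ and $\Theta_C[\cdot]$ the $C$-linear extensions of $A[\cdot]$ and $\Theta[\cdot]$, with values in $O\otimes C$. A vector $v$ of an $O\otimes C$-module is an \emph{eigenvector} if there is a homomorphism $\chi:\cH\to C$ such that $hv=\chi(h)v$ for all $h\in\cH$.

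\begin{defn}
A Davies vector of degree $d\geq1$ is an eigenvector $v$, over some $C$, for which there is a monic polynomial $P$ of degree $d$ over $C$ such that
\begin{equation}\label{eq:DV}
A_C[P(X)f]v=0\quad(f\in T_1)\ ,\qquad\Theta_C[P(Z)\phi]v=0\quad(\phi\in\CC[Z])\ .
\end{equation}
\end{defn}

\begin{lem}\label{lem:kill}
Let $v$ be an eigenvector that satisfies the first condition in \eqref{eq:DV}, with $P$ monic of degree $d$. Then $v$ satisfies both conditions for $P^2$, and $I_Nv=0$ for all $N\geq4d$.
\end{lem}

\begin{proof}
For the first claim, apply \eqref{eq:AA} to $f=P(X_1)P(X_2)\phi(x_1+x_2)$.

Let $q=1$. The elements $A_C[P^2f]$ and $\Theta_C[P^2\phi]$ span an ideal of the Onsager Lie algebra over $C$. It kills $v$, and hence the module generated by $v$. This module is thus an $AW_N$-module, the $b_k$ being chosen so that $\sum_k b_{N-k}Y^k$ is proportional to $X^{N-2d}P(X)^2$.

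Let $q\neq1$. By (T2), each series $b(t)\in1+tC[[t]]$ extends the action of $O$ to an action of $\cA_q$ that commutes with $C$. Since $\tilde G_k\in\cH$, we can arrange that $\tG(t)v=\gamma g(t)v$ for any given $g\in1+tC[[t]]$. If $g(t)=t^MQ(1/t)$ with $Q$ monic of degree $M$, then \eqref{eq:dict} gives
\begin{equation}\label{eq:high}
\cW_{-k}v=A_C[Y^{k-M}Q(Y)]v\ ,\quad\cW_{k+1}v=A_C[xY^{k-M}Q(Y)]v\qquad(k\geq M)\ .
\end{equation}
The $C$-module $T_1(C)/(P(X))$ is free of rank $2d$. Let $Q$ be the characteristic polynomial of multiplication by $Y$ on it, so that $M=2d$. By the Cayley-Hamilton theorem, $P(X)$ divides $Q(Y)$, and the vectors \eqref{eq:high} vanish. Now apply \eqref{eq:r5} to $v$, with $i\geq j=2d$. The result is
\[
\sum_{\ell=0}^{2d}g_\ell\,\cG_{n-\ell}\,v=0\qquad(n>4d)\ ,
\]
so $g(t)\cG(t)v$ is a polynomial of degree at most $4d$. Replace $b(t)$ by $g(t)b(t)$, which multiplies the four currents by $g(t)$. Then $\cW^\pm(t)v$ have degree less than $4d$, and $\cG(t)v$, $\tG(t)v$ have degree at most $4d$. Hence $L_Nv=0$. By Theorem \ref{thm:FRT}, $I_N\subset\cA_qL_N$, so $I_Nv=0$.
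\end{proof}

\begin{lem}\label{lem:univ}
There is a Davies vector of degree $4N$ whose annihilator in $O$ is $I_N$.
\end{lem}

\begin{proof}
Let $C\subset AW_N$ be generated by the image of $\cH$ and the center. Let $O$ act on $AW_N$ on the left and $C$ on the right. Then $v=1$ is an eigenvector with annihilator $I_N$.

There is a monic polynomial $Q$ of degree $N$ over $C$ such that $A_C[Q(Y)f]v=0$ for all $f\in T_1$. For $q\neq1$, this follows from \eqref{eq:high} with $g=\tG/\gamma$ and $M=N$, since $T_1=\CC[Y]+x\CC[Y]$. For $q=1$, apply powers of $\operatorname{ad}H_1$ to \eqref{eq:Dav} and use $T_1=\CC[x-x^{-1}]+x\CC[x-x^{-1}]$. Up to a non-zero scalar, $Q(Y(x))\,Q(Y(x^{-1}))$ is a monic polynomial in $X$ of degree $2N$. By Lemma \ref{lem:kill}, its square satisfies \eqref{eq:DV}.
\end{proof}

\subsection{A quadratic algebra}
View $\bigoplus_nT_n$ as the free algebra on the letters $a_r=x^r$. Let $S=\bigoplus_nS_n$ be its quotient by the quadratic relations $(x_1-q^2x_2)\Lambda_2$. Explicitly, these relations are
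\begin{equation}\label{eq:S}
a_sa_r=q^2a_ra_s+(q^2-1)\sum_{r<j<s}a_ja_{r+s-j}\qquad(r<s)\ .
\end{equation}
Define the \emph{size} of a word as the sum of $(2r-1)^2$ over its letters $a_r$. The terms of the sum in \eqref{eq:S} have smaller size than $a_sa_r$. Hence $S$ is spanned by the ordered monomials $a_{r_1}\cdots a_{r_n}$ with $r_1\leq\dots\leq r_n$.

We use the standard shuffle realization of $S$. Define a $\Lambda_n$-linear map $\sigma:T_n\to\Lambda_n$ by
\[
\sigma(f)=\sum_{w\in\fS_n}w\Big(f\prod_{i<j}\frac{x_j-q^2x_i}{x_j-x_i}\Big)\ .
\]
It kills $(x_i-q^2x_{i+1})f$ whenever $s_if=f$, so it factors through $S_n$. It sends the ordered monomials to multiples of the Hall-Littlewood Laurent polynomials with parameter $q^2$, and the factors are non-zero under our assumption on $q$ \cite[III.1--2]{Ma}. Therefore the ordered monomials form a basis of $S$, and $\sigma$ induces a bijection $S_n\to\Lambda_n$.

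Put $F_n=\sum_{m\leq n}A[T_m(\cH)]$ and $F_{-1}=0$. By \eqref{eq:AA}, \eqref{eq:shift} and Proposition \ref{prop:root}(c), the map $A[\cdot]$ induces a bijection
\begin{equation}\label{eq:gr}
S_n\otimes\cH\longrightarrow F_n/F_{n-1}\ .
\end{equation}

\subsection{Discriminants in a non-zero ideal}
Fix a non-zero two-sided ideal $I$ of $O$. For each $n$, define an ideal of the commutative ring $T_n(\cH)$ by
\[
\fa_n=\{g\in T_n(\cH)\ |\ A[gf]\in I\ \text{ for all }f\in T_n(\cH)\}\ .
\]

\begin{lem}\label{lem:nonzero}
There is a $k\geq0$ such that $\fa_k\neq0$.
\end{lem}

\begin{proof}
Take $u\in I\cap F_k$ with $u\notin F_{k-1}$. If $k=0$, then $u\in\fa_0$. Let $k\geq1$ and write $u\equiv A[f]$ modulo $F_{k-1}$, with $f\in T_k(\cH)$. Extending $\sigma$ by $\cH$-linearity, we have $\sigma(f)\neq0$.

Call $\pi\in\Lambda_k$ \emph{admissible} if some polynomial $D_\pi$ in the commuting operators $\operatorname{ad}H_m$ kills $F_{k-1}$ and sends $A[g]$ to $A[\pi g]$ for all $g\in T_k(\cH)$. If $\phi\in T_1$ satisfies $\phi(x^{-1})=-\phi(x)$, there is a linear combination $\partial_\phi$ of the $\operatorname{ad}H_m$ such that
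\[
\partial_\phi A[g]=A\big[(\phi(x_1)+\dots+\phi(x_n))g\big]\qquad\text{for all $n$ and all }g\in T_n(\cH)\ .
\]
In particular, the admissible elements form a vector space that is stable under multiplication by $p=\sum_{i}(x_i-x_i^{-1})$.

Take integers $m_1>\dots>m_k\geq0$ and put $\phi_{ab}=(x-x^{-1})X^{m_a+b-1}$ for $1\leq a,b\leq k$. The matrix $\big(\sum_{i\leq n}\phi_{ab}(x_i)\big)$ is the product of a $k\times n$ matrix and an $n\times k$ matrix. Its determinant vanishes for $n<k$. For $n=k$ it is, up to sign, a Schur polynomial in $X_1,\dots,X_k$ times
\[
\delta=\prod_i(x_i-x_i^{-1})\prod_{i<j}(X_i-X_j)^2\ ,
\]
and every Schur polynomial occurs. The operators $\det(\partial_{\phi_{ab}})$ thus show that all elements of $\delta B$ are admissible, where $B=\CC[X_1,\dots,X_k]^{\fS_k}[p]$.

The ring $\CC[X_1,\dots,X_k]^{\fS_k}$ consists of the invariants in $T_k$ of the group generated by the permutations and inversions of the $x_i$. The stabilizer of $p$ in this group is $\fS_k$. So $\Lambda_k$ is a finite $B$-module and, by Galois theory, it has the same field of fractions as $B$. Hence $e\Lambda_k\subset B$ for some non-zero $e\in B$, and all elements of $\delta e\Lambda_k$ are admissible. Applying the corresponding operators to $u$, and multiplying on the right by $\cH$, we get
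\[
A[\delta e\,\pi f]\in I\qquad\text{for all }\pi\in\Lambda_k\otimes\cH\ .
\]

Finally, let $g\in T_k(\cH)$. The elements $\delta e\,\sigma(f)g$ and $\delta e\,\sigma(g)f$ have the same image under $\sigma$. By \eqref{eq:gr}, their images under $A[\cdot]$ agree modulo $F_{k-1}$. Applying $D_\delta$ gives $A[\delta^2e\,\sigma(f)g]=A[\delta^2e\,\sigma(g)f]\in I$. Thus $\delta^2e\,\sigma(f)$ is a non-zero element of $\fa_k$.
\end{proof}

A non-zero symmetric ideal of a polynomial ring in infinitely many variables contains a discriminant \cite{NS}. The next lemma is an analog of this fact. Put
\[
\Psi_n=\prod_{i=1}^n(x_i^2-1)\prod_{1\leq i<j\leq n}(x_i-x_j)(x_i-q^2x_j)(x_j-q^2x_i)(x_ix_j-1)\ .
\]

\begin{lem}\label{lem:disc}
There are $m,n\geq1$ such that $\Psi_n^m\in\fa_n$.
\end{lem}

\begin{proof}
Take a non-zero $g(x_1,\dots,x_k;\lambda)\in\fa_k$. Choose $M\geq1$ such that $g$ involves only the first $M$ coordinates of $\lambda$, has total degree at most $M$ in them, and has exponents in $[-M,M]$ in each $x_i$. Put $n=k(2M+1)+M^2$. Suppose that no power of $\Psi_n$ lies in $\fa_n$. Then $\fa_n$ has a zero $(\xi_1,\dots,\xi_n;\mu)$ over some field $\KK\supset\CC$, with $\Psi_n(\xi)\neq0$.

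Let $\kappa=(x_i-q^2x_{i+1})(x_ix_{i+1}-1)$. By \eqref{eq:AA}, $A[\kappa\,s_if]=-A[\kappa f]$ for all $f\in T_n(\cH)$, so $\kappa\,s_i(\fa_n)\subset\fa_n$. Since $\Psi_n(\xi)\neq0$, every permutation of the $\xi_i$ again gives a zero of $\fa_n$. Moreover, since $I$ is two-sided, \eqref{eq:shift} shows that
\[
g\big(x_{j+1},\dots,x_{j+k};\lambda+c(x_{j+k+1})+\dots+c(x_n)\big)\in\fa_n\qquad(0\leq j\leq n-k)\ .
\]
It follows that
\begin{equation}\label{eq:zeros}
g\Big(\xi_{i_1},\dots,\xi_{i_k};\mu+\sum_{j\in J}c(\xi_j)\Big)=0
\end{equation}
whenever $i_1,\dots,i_k$ are distinct and do not belong to $J$.

Split the indices into $k$ blocks of size $2M+1$ and $M$ blocks $J_1,\dots,J_M$ of size $M$. In \eqref{eq:zeros}, let $i_a$ run over the $a$-th block of the first kind. As the $\xi_i$ are distinct, every coefficient $h(\lambda)$ of $g$ vanishes at $\mu+\sum_{j\in J}c(\xi_j)$, for all $J\subset J_1\cup\dots\cup J_M$. Take a non-zero coefficient $h$, of degree $e\leq M$. For $j_1\in J_1,\dots,j_e\in J_e$, the iterated finite difference of $h$ at $\mu$ in the directions $c(\xi_{j_1}),\dots,c(\xi_{j_e})$ is zero. It equals the derivative of order $e$ of $h$ in these directions, which is a constant.

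Now $(x^r-x^{-r})/(x-x^{-1})$ is monic of degree $r-1$ in $X$. Also $\xi_j^2\neq1$, and the $\xi_j+\xi_j^{-1}$ are distinct. So for each $a$, the vectors $c(\xi_j)$ with $j\in J_a$, cut to their first $M$ coordinates, form a basis of $\KK^M$. All derivatives of order $e$ of $h$ therefore vanish, a contradiction.
\end{proof}

\begin{prop}\label{prop:power}
There are $N,n\geq1$ such that $(I_N)^n\subset I$.
\end{prop}

\begin{proof}
Take $m,n$ as in Lemma \ref{lem:disc} and put $N=16mn$. Consider the left ideals $\cD_j=O\cdot A[\Psi_j^mT_j(\cH)]$. Since $\cD_0=O$ and $\cD_n\subset I$, it suffices to prove that $I_N\cD_j\subset\cD_{j+1}$ for $0\leq j<n$.

Let $C=T_j(\cH)$, made into an $\cH$-algebra by $\chi(h)=h(\lambda+c(x_1)+\dots+c(x_j))$. The $O\otimes C$-module $V=O\otimes_\cH C$ is generated by the eigenvector $v=1\otimes1$. By \eqref{eq:shift}, the formula $\varphi(u\otimes f)=uA[\Psi_j^mf]$ defines an $O$-linear map from $V$ onto $\cD_j$. The polynomial
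\[
r(x)=\Psi_{j+1}(x,x_1,\dots,x_j)^m/\Psi_j(x_1,\dots,x_j)^m\in C[x]
\]
has degree $d=m(4j+2)$, and its leading and constant coefficients are units. So $r(x)r(x^{-1})$ is a unit times a monic polynomial $P(X)$ of degree $d$.

Let $V'$ be the $O\otimes C$-submodule generated by the vectors $A_C[P(X)f]v$. Since $r$ divides $P(X)$, we have $\varphi(V')\subset\cD_{j+1}$. Lemma \ref{lem:kill}, applied in $V/V'$, gives $I_Nv\subset V'$. As $I_N$ is two-sided, $I_NV\subset V'$. Applying $\varphi$ concludes the proof.
\end{proof}

\section{Determinantal relations and proof of Theorem \ref{thm:main}}\label{sec:det}

It remains to remove the exponent in Proposition \ref{prop:power}. For this purpose, the polynomial $P$ is eliminated from \eqref{eq:DV}: the relations shared by all Davies vectors of a given degree are shown to be generated by explicit determinants. This is a noncommutative relative of the Kleitman-Lov\'asz theorem \cite{Lo} on the ideal of the points with at most $d$ distinct coordinates. The elimination follows the geometric method of Kempf, Lascoux and Weyman \cite{We}.

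\subsection{Determinants}
Let $T_{n,l}=T_n[Z_1,\dots,Z_l]$, and define a linear map $\langle\cdot\rangle:T_{n,l}\to O$ by
\[
\langle f\,\phi_1(Z_1)\cdots\phi_l(Z_l)\rangle=A[f]\,\Theta[\phi_1]\cdots\Theta[\phi_l]\ .
\]
Writing $\operatorname{Vand}$ for the Vandermonde determinant, put
\[
\Delta_n=\prod_{1\leq i<j\leq n}(x_i-q^2x_j)\ ,\qquad\Delta_{n,l}=\Delta_n\operatorname{Vand}(X_1,\dots,X_n,Z_1,\dots,Z_l)\ .
\]

\begin{defn}
For $e\geq1$, let $E_e=\sum_{n+l=e}\langle\Delta_{n,l}T_{n,l}\rangle$.
\end{defn}

If the list $x_1,\dots,x_n,Z_1,\dots,Z_l$ is cut into two consecutive parts, then $\Delta_{n,l}$ is divisible by the product of the corresponding polynomials for the two parts. Hence
\begin{equation}\label{eq:Laplace}
E_{e+e'}\subset E_eE_{e'}\ .
\end{equation}

\begin{lem}\label{lem:Ekills}
$E_{d+1}$ kills every Davies vector of degree $d$.
\end{lem}

\begin{proof}
For $g\in T_1[Z]$, define $\Theta A[g]$ and $A\Theta[g]$ by linearity from $\Theta A[\phi f]=\Theta[\phi]A[f]$ and $A\Theta[\phi f]=A[f]\Theta[\phi]$. Every such $g$ is of the form $\hat g(z,z^{-1},x)$ with $\hat g\in\Lambda_3$, because $x_1x_2x_3$ and $x_1+x_2+x_3$ restrict to $x$ and $Z+x$. Applying \eqref{eq:AA} to $A[\Delta_3\hat g]$ in the two possible positions gives
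\begin{equation}\label{eq:exch}
\Theta A\big[(z-q^2x)(z^{-1}-q^2x)g\big]=A\Theta\big[(x-q^2z)(x-q^2z^{-1})g\big]\ .
\end{equation}

Let $v$ satisfy \eqref{eq:DV}. We claim that
\begin{equation}\label{eq:PXi}
A_C[\Delta_nP(X_i)f]v=0\qquad\text{for all }f\in T_n(C)\text{ and }1\leq i\leq n\ .
\end{equation}
This is clear for $i=n$. Assume it for $i+1$. Both $f'=P(X_i)f+P(X_{i+1})s_if$ and $\Delta_n/(x_i-q^2x_{i+1})$ are fixed by $s_i$. So \eqref{eq:AA} replaces the factors of $A_C[\Delta_nf']$ in positions $i,i+1$ by one factor $\Theta$, and the new argument is a multiple of
\[
P(Z)\prod_{j>i+1}(z-q^2x_j)(z^{-1}-q^2x_j)\ .
\]
By \eqref{eq:exch}, this $\Theta$ can be moved to the far right, and the argument remains a multiple of $P(Z)$. Hence $A_C[\Delta_nf']v=0$, which gives \eqref{eq:PXi} for $i$.

Let $n+l=d+1$. In the Vandermonde determinant, the row of $d$-th powers can be replaced by the row of values of $P$. So this determinant lies in the ideal generated by the $P(X_i)$ and the $P(Z_j)$. The $\Theta$'s act on $v$ through $C$, and the lemma follows from \eqref{eq:PXi} and \eqref{eq:DV}.
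\end{proof}

\subsection{Koszul complexes and elimination}
Identify $\cH$ with the symmetric algebra of $\CC[Z]$ by means of $\Theta[\cdot]$. Let $\cS=S\otimes\cH$ be the tensor product algebra, in which the two factors commute. It is bigraded, and its component $\cS_{n,l}$ is a quotient of $T_{n,l}$. The total degree is $n+l$.

Let $\KK\supset\CC$ be a field and let $P$ be a non-zero polynomial over $\KK$. A subscript $\KK$ denotes extension of scalars. Multiplication by $P(X)$ on $T_1$ and by $P(Z)$ on $\CC[Z]$ defines endomorphisms of $S_\KK$, $\cH_\KK$ and $\cS_\KK$, all denoted $\iota_P$. Indeed, $P(X_1)P(X_2)$ is symmetric, so the relations of $S$ are preserved. Let $\cJ_P$ be the left ideal of $\cS_\KK$ generated by $\iota_P(\cS_1)$.

The relations \eqref{eq:S} rewrite $a_sa_r$ in terms of lexicographically smaller words, and the ordered monomials form a basis. So the generators $a_r$ with $|r|\leq M$ generate a quadratic PBW algebra, which is Koszul \cite{Pr}. Passing to the limit in $M$, the Koszul complex
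\begin{equation}\label{eq:KS}
\cdots\longrightarrow S\otimes(x_1-q^2x_2)\Lambda_2\longrightarrow S\otimes T_1\longrightarrow S
\end{equation}
is a free resolution of $\CC$. Its tensor product with the Koszul complex of $\cH$ is a free resolution $\cS\otimes R_\bullet$ of $\CC$ over $\cS$, where $R_i$ has degree $i$, $R_0=\CC$ and $R_1=\cS_1$.

\begin{lem}\label{lem:flat}
After base change along $\iota_P$, the complexes \eqref{eq:KS} and $\cS\otimes R_\bullet$ remain exact in positive homological degrees. The new differentials are linear in $P$, and the second complex has $H_0=\cS_\KK/\cJ_P$.
\end{lem}

\begin{proof}
The last sentence holds because the matrices of the differentials have entries of degree $1$. For the exactness, it suffices to show that $\cH_\KK$ and $S_\KK$ are free as right modules over themselves through $\iota_P$. This is clear for $\cH_\KK$, since multiplication by $P$ is injective.

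Let $e=\deg P$. The term of largest size in $\iota_P(a_r)$ is a non-zero multiple of $a_{r+e}$ if $r\geq1$, and of $a_{r-e}$ if $r\leq0$. Consider the products $w\,\iota_P(w')$, where $w$ is an ordered monomial in the $a_r$ with $-e<r\leq e$, and $w'$ is any ordered monomial. By \eqref{eq:S}, such a product is a non-zero multiple of an ordered monomial, plus terms of smaller size. Each ordered monomial arises exactly once, so these products form a basis of $S_\KK$.
\end{proof}

Fix $d\geq1$. Let $P_{\rm gen}$ be the monic polynomial of degree $d$ with indeterminate coefficients, taken over the field that they generate. Put $\cJ=\cS\cap\cJ_{P_{\rm gen}}$.

\begin{lem}\label{lem:elim}
The left ideal $\cJ$ is generated by elements of degree $d+1$. For $n+l=d+1$, every element of $\cJ\cap\cS_{n,l}$ is the class of a multiple of $\Delta_{n,l}$.
\end{lem}

\begin{proof}
Let $\PP^d$ be the projective space of non-zero polynomials of degree at most $d$. By Lemma \ref{lem:flat}, the sheaves $\cK_i=\cS\otimes R_i\otimes\mathcal{O}_{\PP^d}(-i)$ form a complex of flat quasi-coherent sheaves. Its fibre at every point, closed or not, is exact in positive degrees.

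We first check that $\cK_\bullet$ is itself exact in positive degrees and that its $H_0$ is torsion-free. Work on an affine chart $\operatorname{Spec}B$. Let $\fp$ be a prime with residue field $\kappa(\fp)$. By Noetherian induction, assume that $\cK_\bullet\otimes B/\fp'$ is exact in positive degrees for all primes $\fp'\supsetneq\fp$. The module $\kappa(\fp)/(B/\fp)$ is a direct limit of finite extensions of such modules $B/\fp'$. The long exact sequence then shows that $H_i(\cK_\bullet\otimes B/\fp)$ embeds in $H_i(\cK_\bullet\otimes\kappa(\fp))$ for all $i\geq0$. This completes the induction, and the case $\fp=0$ gives both claims.

Let $\cZ_i$ be the image of $\cK_{i+1}$ in $\cK_i$. Since $\cK_0/\cZ_0$ is torsion-free, $\cJ=H^0(\PP^d,\cZ_0)$. In particular,
\begin{equation}\label{eq:spec}
\cJ\subset\cJ_P\qquad\text{for every non-zero complex polynomial $P$ of degree at most }d\ .
\end{equation}
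The sequences $0\to\cZ_i\to\cK_i\to\cZ_{i-1}\to0$ are exact, and $\cK_i$ has no cohomology for $1\leq i\leq d$. Therefore $H^0(\cZ_0)\cong H^1(\cZ_1)\cong\dots\cong H^d(\cZ_d)$. As $H^{d+1}(\cZ_{d+1})=0$, the last module is a quotient of $H^d(\cK_{d+1})\cong\cS\otimes R_{d+1}$. All these maps are graded and $\cS$-linear, which proves the first statement.

Let $n+l=d+1$. The map $\sigma$, combined with symmetrization in the $Z_j$, identifies $\cS_{n,l}$ with the $\fS_n\times\fS_l$-invariants of $T_{n,l}$. Let $\Phi$ be the invariant that corresponds to an element of $\cJ$. By \eqref{eq:spec}, for each $P$ there are $g,g'\in T_{n,l}$ such that
\begin{equation}\label{eq:Phi}
\Phi=\sum_{w\in\fS_n\times\fS_l}w\Big(\big(P(X_n)g+P(Z_l)g'\big)\prod_{i<j}\frac{x_j-q^2x_i}{x_j-x_i}\Big)\ ,
\end{equation}
where one of the two terms is absent if $n=0$ or $l=0$.

Take a general point of one of the hypersurfaces $x_ix_j=1$, $X_i=Z_j$ or $Z_i=Z_j$, with $i\neq j$ in the first and last cases. The $d+1$ numbers $X_i,Z_j$ take at most $d$ values there. Choosing $P$ to vanish at all of them shows that $\Phi=0$ at this point. If $q=1$, the product in \eqref{eq:Phi} equals $1$ and the same argument applies to $x_i=x_j$. Being symmetric, $\Phi$ is then divisible by $(x_i-x_j)^2$. If $q\neq1$, take a general point with $x_i=q^2x_j$, and let $P$ vanish at the $d$ numbers other than $X_i$. The terms of \eqref{eq:Phi} with $w(n)\neq i$ vanish because of $P$, and those with $w(n)=i$ contain the factor $x_i-q^2x_j$. So $\Phi=0$ there as well.

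In both cases, $\Phi=\Omega g''$ for some $g''\in T_{n,l}$, where
\[
\Omega=\Delta_{n,l}\prod_{i<j}\frac{x_j-q^2x_i}{x_j-x_i}\ .
\]
Here we used $X_j-X_i=(x_j-x_i)(1-x_i^{-1}x_j^{-1})$. The class of $\Delta_{n,l}g''$ corresponds to $\sum_ww(\Omega g'')=n!\,l!\,\Phi$, which proves the second statement.
\end{proof}

\begin{prop}\label{prop:det}
If $u\in O$ kills every Davies vector of degree $d$, then $u\in OE_{d+1}\cH$.
\end{prop}

\begin{proof}
Let $u\in F_n$, and let $\bar u\in S_n\otimes\cH$ be its class under \eqref{eq:gr}. It suffices to prove that $\bar u\in\cJ$. Indeed, $\cJ$ is bigraded, so Lemma \ref{lem:elim} then provides $u'\in OE_{d+1}\cH$ with $u-u'\in F_{n-1}$. By Lemma \ref{lem:Ekills}, $u'$ kills every Davies vector of degree $d$, and we conclude by induction on $n$.

Let $P=P_{\rm gen}$, with coefficient field $\KK$. Let $C$ be the quotient of $\cH_\KK$ by the ideal generated by the $\Theta_\KK[P\phi]$. Put $V=O\otimes_\cH C$, $v=1\otimes1$ and $V_m=F_m\otimes_\cH C$. By \eqref{eq:gr}, $V_m/V_{m-1}=S_m\otimes C$. Define
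\[
V'_m=\sum_{1\leq j\leq m}A_C[P(X_j)T_j(C)]v\ ,\qquad V'=\bigcup_mV'_m\ .
\]
Then $V'$ is a submodule, and the image of $v$ in $V/V'$ is a Davies vector of degree $d$. Hence $uv\in V'\cap V_n$. We claim that
\begin{equation}\label{eq:strict}
V'_m\cap V_{m-1}\subset V'_{m-1}\qquad(m\geq1)\ .
\end{equation}

Suppose that $A_C[P(X_m)f]v\in V_{m-1}$, that is, $P(X_m)f$ vanishes in $S_m\otimes C$. If $m=1$, then $f=0$. If $m\geq2$, the class of $f$ in $S_{m-1}\otimes T_1\otimes C$ is a cycle of the complex obtained from \eqref{eq:KS} by base change along $\iota_P$ and by tensoring with $C$ over $\KK$. By Lemma \ref{lem:flat} it is a boundary, so
\[
f=P(X_{m-1})(x_{m-1}-q^2x_m)f_{m-1}+\sum_{i=1}^{m-2}(x_i-q^2x_{i+1})f_i\ ,\qquad s_if_i=f_i\ .
\]
Insert this in $A_C[P(X_m)f]v$ and apply \eqref{eq:AA} to each term. In the first term, the factor $\Theta$ is on the far right and its argument is a multiple of $P(Z)$, so the term is zero. In the other terms, move $\Theta$ to the right by \eqref{eq:shift}. The factor $P$ in the last variable is kept, so these terms lie in $V'_{m-2}$. This proves \eqref{eq:strict}.

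It follows that $uv\in V'_n$. So the image of $\bar u$ in $S\otimes C$ lies in $S_\KK\,\iota_P(S_1)\otimes_\KK C$. By the definition of $C$, this means that $\bar u\in\cJ_P$, and hence $\bar u\in\cJ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $I$ be a non-zero two-sided ideal. By Proposition \ref{prop:power}, $(I_N)^n\subset I$ for some $N,n\geq1$. By Lemmas \ref{lem:univ} and \ref{lem:Ekills}, $E_{4N+1}\subset I_N$. Put $d=n(4N+1)-1$. Then \eqref{eq:Laplace} gives
\[
E_{d+1}\subset(E_{4N+1})^n\subset(I_N)^n\subset I\ .
\]
By Lemma \ref{lem:kill}, $I_{4d}$ kills every Davies vector of degree $d$. Proposition \ref{prop:det} now gives $I_{4d}\subset OE_{d+1}\cH\subset I$.\qed

\section{Growth, irreducible representations and roots of unity}\label{sec:cons}

Two consequences of Theorem \ref{thm:main} are derived below. We then show that the first one cannot hold at roots of unity.

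\subsection{Proper quotients and irreducible representations}

\begin{cor}\label{cor:GK}
The algebra $O$ has infinite Gelfand-Kirillov dimension, and each of its proper quotients has finite Gelfand-Kirillov dimension. A two-sided ideal of $O$ is non-zero if and only if it contains some $I_N$.
\end{cor}

\begin{proof}
The algebra $O$ contains $\cH$, a polynomial ring in infinitely many variables. On the other hand, $AW_N$ has Gelfand-Kirillov dimension at most $4N$. For $q\neq1$, this follows from Theorem \ref{thm:FRT}(ii), since reordering does not increase the degree. For $q=1$, $AW_N$ is generated over $\CC[b_1,\dots,b_N]$ by a Lie algebra spanned by $3N$ elements \cite{BC}. So $O/I_N$ has finite Gelfand-Kirillov dimension and $I_N\neq0$. Now apply Theorem \ref{thm:main}.
\end{proof}

The next statement is automatic for finite-dimensional modules, so its content lies in the infinite-dimensional case. The proof uses Capelli polynomials in the standard way \cite{Ro}.

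\begin{cor}
An irreducible $O$-module is either faithful, or it satisfies the Davies relations \eqref{eq:Dav} for some $N$ and some $b_1,\dots,b_N\in\CC$. In particular, every irreducible representation of the Onsager Lie algebra with non-zero annihilator in the enveloping algebra factors through some $aw(3N)$, where the coefficients $b_k$ are allowed to vanish.
\end{cor}

\begin{proof}
Let $V$ be irreducible and not faithful, so that $I_MV=0$ for some $M$. Write $w_k^0=W_{-k}$ and $w_k^1=W_{k+1}$. For $\epsilon_i\in\{0,1\}$ and $r_i\in O$, consider
\[
u=\sum_\pi\operatorname{sgn}(\pi)\,w^{\epsilon_0}_{\pi(0)}\,r_1\,w^{\epsilon_1}_{\pi(1)}\cdots r_M\,w^{\epsilon_M}_{\pi(M)}\ ,
\]
where $\pi$ runs over the permutations of $\{0,\dots,M\}$. This expression is multilinear and alternating in the pairs $(w_k^0,w_k^1)$. In $AW_M$, the last pair is a combination of the others with central coefficients. Hence $u\in I_M$.

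Suppose that the $M+1$ pairs are linearly independent in $\operatorname{End}(V)^2$. Then there are $\epsilon_i$, vectors $v_i$ and linear forms $\phi_i$ on $V$ such that $\det\big(\phi_i(w_k^{\epsilon_i}v_i)\big)_{0\leq i,k\leq M}\neq0$. As $V$ has countable dimension, $\operatorname{End}_O(V)=\CC$. By the density theorem, $r_i$ can be chosen to act as $v\mapsto\phi_i(v)v_{i-1}$ on the vectors $w_k^{\epsilon_i}v_i$. Then $\phi_0(uv_M)$ equals the determinant, which contradicts $uV=0$.

So the pairs satisfy a non-trivial linear relation on $V$. Let $N$ be the largest index that occurs in it. If $N\geq1$, dividing by its coefficient gives \eqref{eq:Dav}. If $N=0$, then $A_0$ and $A_1$ act as zero, hence so do all the $W_k$, and \eqref{eq:Dav} holds for every $N$.
\end{proof}

\subsection{Roots of unity}\label{sub:roots}
Here $q$ is a root of unity of order $\ell$. We assume $q^4\neq1$, which is the condition for $\rho=-(q^2-q^{-2})^2$ to be non-zero.

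\begin{prop}
For such $q$, the algebra $O$ has a proper quotient of infinite Gelfand-Kirillov dimension.
\end{prop}

\begin{proof}
Let $\mathfrak u=\mathfrak u^-\otimes\mathfrak u^0\otimes\mathfrak u^+$ be the small quantum group of $\widehat{sl}_2$, with Chevalley generators $f_i,k_i^{\pm1},e_i$ $(i=0,1)$. Thus $k_i^\ell=1$, and $\mathfrak u^\pm$ are the Nichols algebras of Cartan type $A_1^{(1)}$. The $q$-Serre relations hold in $\mathfrak u^\pm$, and $e_i^\ell=f_i^\ell=0$. For a suitable scalar $\eta\neq0$, the usual coideal realization $A_i\mapsto f_i+\eta\,e_ik_i^{-1}$ defines a homomorphism $O\to\mathfrak u$; see \cite{BK}. The verification of \eqref{eq:DG} uses only the defining relations of the quantum group and remains valid for $q^4\neq1$.

The image of $A_0$ lies in the finite-dimensional subalgebra generated by $e_0,f_0,k_0$, so it is algebraic. In $O$, the element $A_0$ is not algebraic, as the commutative quotient $\CC[A_0,A_1]$ shows. So the kernel is non-zero.

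Grade $\mathfrak u$ by giving $f_i,k_i,e_i$ the degrees $1,0,-1$. The top component of the image of a word in $A_0,A_1$ is the same word in $f_0,f_1$. So the image of $O$ grows at least as fast as $\mathfrak u^-$. A Nichols algebra of affine Cartan type has infinite Gelfand-Kirillov dimension \cite{AAH}, which concludes the proof.
\end{proof}

\end{document}
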